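\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\sat}{\textnormal{sat}}
\newcommand{\ext}{\textnormal{ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sampling with Many Solutions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider exact uniform sampling for formulas that are satisfied by at least
an $\varepsilon$ fraction of all assignments. Cardinal, Nummenpalo and Welzl
showed that for 2-CNF formulas with $n$ variables and $m$ clauses, expected time
$O(\varepsilon^{-0.617}(m+n))$ suffices. We give a one-page proof of their
theorem, with the smaller exponent $0.552$. It uses one branching rule followed
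by rejection sampling, and it relies on no outside result. The same argument
samples solutions of 3-CNF formulas in expected time
$O(\varepsilon^{-0.88}(m+n))$, which answers a question of theirs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A search problem that is hard in general may become easier when its solutions are
plentiful. If an $\varepsilon$ fraction of all assignments satisfy a formula,
then blind guessing finds one after $\varepsilon^{-1}$ attempts on average, and
the solution it finds is uniformly distributed. It is natural to ask how much of
this cost can be saved by looking at the clauses, without giving up exact
uniformity. We write \emph{Sample-$k$-SAT} for the task of producing an exactly
uniform solution of a $k$-CNF formula.

We first review what is known, including the sources of the ideas used here, and
then state our results.

\subsection{Background and previous work on sampling}

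Cardinal, Nummenpalo and Welzl~\cite{CNW} proved, as their main theorem, that
Sample-2-SAT can be solved in expected time $O(\varepsilon^{-\delta}(m+n))$ with
$\delta<0.617$. Their proof starts from a 1-maximal matching and grows it into a
sequence of families of disjoint stars and triangles. The last family restricts
the range of a rejection sampler. The families also give seven counting
procedures, each of which calls Wahlstr\"om's \#2-SAT
algorithm~\cite{Wahlstrom}. The exponent is the optimum of a linear program that
balances these eight algorithms. We know of no simpler earlier proof.

The two ingredients of our proof are well known. The first is a search tree that
is abandoned once $O(\log\varepsilon^{-1})$ variables are fixed.
Hirsch~\cite{Hirsch} used such trees to find one solution deterministically, and
his analysis is extended in~\cite[Section~2]{CNW}. Our branching rule, which sets
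a variable and then the neighbors that it forces, is a basic step of exact
\#2-SAT algorithms such as that of Dahll\"of, Jonsson and Wahlstr\"om~\cite{DJW}.

The second ingredient is rejection sampling from a reduced search space, which
appears in~\cite{CNW} and in the approximate counting algorithm of Schmitt and
Wanka~\cite{SW}. Huber~\cite{Huber} performs rejection sampling along a recursion
tree, and Harviainen, R\"oysk\"o and Koivisto~\cite{HRK} start it from the nodes
at a prescribed depth.

Closest to our algorithm is the work of Clinch, Gaspers, Mackenzie and
Wang~\cite{CGMW} on approximately counting independent sets and solutions of
2-CNF formulas. They branch until an instance is easy or a budget is spent, and
then enumerate or sample over all the remaining hard instances together. We use
the same division into easy and unfinished leaves. Their bounds for these two
problems are exponential in $n$, whereas we need exact samples and a bound in
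terms of $\varepsilon$.

\subsection{Our results}

In Theorem~\ref{thm:main} we solve Sample-2-SAT in expected time
$O(\varepsilon^{-0.552}(m+n))$, which implies the main theorem of~\cite{CNW}.
What we add to the ideas above is one observation. Stop branching when
$\log\varepsilon^{-1}$ variables are fixed, or earlier if the remaining formula
is trivial. At a leaf of the first kind, keep all remaining assignments. At a
leaf of the second kind, keep only the solutions. In either case \emph{the set we
keep is no larger than the set of all solutions}. Rejection sampling therefore
needs at most one trial per leaf in expectation, and it only remains to count the
leaves.

Like the algorithm of~\cite{CNW}, ours can be run in linear space and without
knowing $\varepsilon$; see Section~\ref{sec:remarks}. In
Proposition~\ref{prop:ksat} we change the branching rule and obtain an exponent
below $1$ for Sample-$k$-SAT, for every fixed $k$. The case $k=3$ was left open
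in~\cite{CNW}. Our exponent $0.88$ for this case is also below the exponent
$0.936$ given there for finding a single solution.

\subsection{Notation}

Throughout, $F$ is a CNF formula with $m$ clauses over a set of $n$ variables,
and $\sat(F)$ is the set of its satisfying assignments, or \emph{solutions}. In a
$k$-CNF formula every clause consists of $k$ literals on distinct variables. A
partial assignment $\alpha$ \emph{fixes} $|\alpha|$ variables and leaves the
others \emph{free}. The set of the $2^{n-|\alpha|}$ full assignments that extend
$\alpha$ is denoted by $\ext(\alpha)$. For a 2-CNF formula, $G_\alpha$ is the
simple graph on the free variables in which two variables are adjacent if they
occur together in a clause.

Logarithms are binary. As in the analysis of~\cite{CNW}, arithmetic on numbers of
assignments and the drawing of random integers have unit cost.
Section~\ref{sec:remarks} shows that Theorem~\ref{thm:main} does not depend on
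this convention for long numbers.

\section{Randomized algorithms for Sample-2-SAT and Sample-$k$-SAT}
\label{sec:algorithms}

We begin with the sampling step, which works for any formula. We then prove the
main theorem, comment on the implementation, and finally turn to longer clauses.

\subsection{A warm-up: sampling from small pools}

\begin{lemma}
\label{lem:pools}
Let $F$ be satisfiable, and let $P_1,\ldots,P_N$ be sets of assignments, called
\emph{pools}, such that
\begin{enumerate}
\item[(a)] every solution lies in exactly one pool;
\item[(b)] $|P_j|\le|\sat(F)|$ for all $j$;
\item[(c)] the sizes $|P_j|$ are known, and a uniform element of any nonempty
pool can be drawn in time $O(m+n)$.
\end{enumerate}
Then a uniform solution of $F$ can be drawn in expected time $O(N(m+n))$.
\end{lemma}

\begin{proof}
Let $M:=\max_j|P_j|$. In one \emph{trial} we choose $j\in\{1,\ldots,N\}$
uniformly and give up with probability $1-|P_j|/M$. If we have not given up, we
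draw a uniform element of $P_j$ and output it if it satisfies $F$. By (a), a
trial outputs any given solution with probability exactly $1/(NM)$. Hence the
first output of a sequence of independent trials is uniform on $\sat(F)$. By (b),
a trial succeeds with probability $|\sat(F)|/(NM)\ge 1/N$, and by (c) it takes
time $O(m+n)$.
\end{proof}

\subsection{A simple algorithm for Sample-2-SAT}

\begin{theorem}
\label{thm:main}
Suppose that a 2-CNF formula $F$ with $n$ variables and $m$ clauses has at least
$\varepsilon2^n$ solutions, where $\varepsilon>0$. Then an exactly uniform
solution can be drawn in expected time $O(\varepsilon^{-0.552}(m+n))$.
\end{theorem}

\begin{proof}
Put $\ell:=\lceil\log\varepsilon^{-1}\rceil$. We grow a binary tree of partial
assignments whose root is the empty assignment. To each node $\alpha$ we apply
the first of the following rules that fits.
\begin{enumerate}
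\item If $|\alpha|\ge\ell$, then $\alpha$ is a leaf with pool $\ext(\alpha)$.
\item If no vertex of $G_\alpha$ has two neighbors, then $\alpha$ is a leaf with
pool $\ext(\alpha)\cap\sat(F)$.
\item Otherwise take three distinct free variables $x,y,z$, a clause $C$ on $x,y$
and a clause $D$ on $x,z$. For $i=0,1$ form a child $\alpha_i$ of $\alpha$ by
setting $x$ to $i$. If this does not satisfy $C$, also set $y$ so as to satisfy
$C$. If it does not satisfy $D$, also set $z$ so as to satisfy $D$.
\end{enumerate}

We check the conditions of Lemma~\ref{lem:pools}. In Rule~3 the values given to
$y$ and $z$ are forced, so a solution that extends $\alpha$ extends exactly one
child. This gives (a). A pool from Rule~1 has at most
$2^{n-\ell}\le\varepsilon2^n\le|\sat(F)|$ elements, and a pool from Rule~2 is a
subset of $\sat(F)$. This gives (b).

Condition (c) is clear for Rule~1. Under Rule~2, every component of $G_\alpha$
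has at most two variables, and the free variables of any clause lie in a single
component. If $\alpha$ falsifies a clause, then the pool is empty. Otherwise, for
each component we list those of its at most four assignments that, together with
$\alpha$, satisfy the clauses meeting the component. The pool is the Cartesian
product of these lists, so we can find its size and draw from it in time
$O(m+n)$.

It remains to bound the number $N$ of leaves. Each of $C$ and $D$ forces its
second variable for exactly one value of $x$. The two children therefore fix $1$
and $3$ new variables, or $2$ and $2$. Give each node $\alpha$ the weight
$\lambda^{-|\alpha|}$, where $\lambda:=1.466$. Since
\begin{equation}
\label{eq:branching}
\lambda^{-1}+\lambda^{-3}<1 \qquad\text{and}\qquad \lambda^{-2}+\lambda^{-2}<1,
\end{equation}
two children together weigh less than their parent. The root has weight $1$, so
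the leaves have total weight at most $1$. Every leaf fixes at most $\ell+2$
variables, and hence
\[
N\le\lambda^{\ell+2}\le\lambda^3\,\varepsilon^{-\log\lambda},
\qquad\text{where }\log\lambda<0.552 .
\]
The tree has $2N-1$ nodes, and each is processed in time $O(m+n)$ by scanning the
clauses. Thus building the pools and applying Lemma~\ref{lem:pools} takes
expected time $O(N(m+n))$.
\end{proof}

No calculator is needed to recover the bound of~\cite{CNW}. For $\lambda=3/2$ the
two sums in~\eqref{eq:branching} are $26/27$ and $8/9$, and $\log(3/2)<0.6$
because $3^5<2^8$.

\subsection{Remarks on the implementation}
\label{sec:remarks}

The following refinements are not needed for Theorem~\ref{thm:main}. We keep
$\lambda=1.466$. As $\log\lambda$ is strictly less than $0.552$, the stated time
bound absorbs any additional factor that is polynomial in
$\log\varepsilon^{-1}$.

\paragraph{Linear space.}
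Make the choices in Rule~3 deterministically, and compute $M$ by a depth-first
traversal that stores no pools. In each trial, select a leaf by a random walk
from the root, in the manner of~\cite{Huber}. At an inner node $\alpha$, move to
the child $\alpha_i$ with probability $\lambda^{|\alpha|-|\alpha_i|}$ and give up
with the remaining probability, which is nonnegative by~\eqref{eq:branching}. On
reaching a leaf $\alpha$, keep it with probability $\lambda^{|\alpha|-\ell-2}$.
Every leaf is then selected with probability exactly $\lambda^{-\ell-2}$, so the
proof of Lemma~\ref{lem:pools} applies with $\lambda^{\ell+2}$ in place of $N$.
A trial now takes time $O((\ell+1)(m+n))$.

\paragraph{Unknown $\varepsilon$.}
Let $\varepsilon\ge2^{-n}$ be the true fraction of solutions, and let
$r_0:=\lceil\log\varepsilon^{-1}\rceil\le n$. In round $r=0,1,2,\ldots$ use
$\ell:=\min\{r,n\}$ and make up to $\lceil\lambda^{\ell+2}\rceil$ trials of either
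kind, stopping at the first output. Condition (a) holds for every $\ell$, so the
output is uniform. From round $r_0$ on, (b) holds as well, and a round fails with
probability at most $1/e$. Round $r$ costs $O((r+1)\lambda^r(m+n))$. Since
$\lambda<e$, the expected total is $O((r_0+1)\lambda^{r_0}(m+n))$.

\paragraph{Long numbers.}
A nonempty pool has size $2^a3^b\le2^n$, where $b$ counts the lists of length
three. Each such list belongs to a component with an edge, so $F$ has $b$
variable-disjoint clauses. This implies $\varepsilon\le(3/4)^b$, that is,
$b=O(\log\varepsilon^{-1})$. A pool size can be written in binary with
$O((b+1)n)$ bit operations. Comparing two sizes, or tossing a coin of bias
$|P_j|/M$ using fair bits, takes $O(n)$ expected bit operations. Charging for
these steps therefore costs only a factor $O(1+\log\varepsilon^{-1})$.

\subsection{A randomized algorithm for Sample-$k$-SAT}

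For longer clauses we use the basic branching rule of Monien and
Speckenmeyer~\cite{MS}. For $k\ge3$, let $\lambda_k\in(1,2)$ be the solution of
$\sum_{i=1}^k\lambda_k^{-i}=1$.

\begin{proposition}
\label{prop:ksat}
Fix $k\ge3$ and $\delta>\log\lambda_k$. For $k$-CNF formulas with at least
$\varepsilon2^n$ solutions, where $\varepsilon>0$, Sample-$k$-SAT can be solved
in expected time $O(\varepsilon^{-\delta}(m+n))$. For $k=3$ one can take
$\delta=0.88$.
\end{proposition}

\begin{proof}
Again put $\ell:=\lceil\log\varepsilon^{-1}\rceil$ and grow a tree from the empty
assignment. If $|\alpha|\ge\ell$, or if $\alpha$ satisfies every clause, then
$\alpha$ is a leaf with pool $\ext(\alpha)$. Otherwise take a clause that
$\alpha$ does not yet satisfy, and let $u_1,\ldots,u_j$ be its literals on free
variables. If $j=0$, then $\alpha$ is a leaf with an empty pool. If $j\ge1$, then
$\alpha$ has $j$ children, the $i$th of which sets $u_1,\ldots,u_{i-1}$ to $0$
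and $u_i$ to $1$.

A solution that extends an inner node extends exactly one of its children. Every
pool is a subcube or is empty, and it either has at most $2^{n-\ell}$ elements or
consists of solutions. So Lemma~\ref{lem:pools} applies. With the weights
$\lambda_k^{-|\alpha|}$, the children of a node together weigh at most as much as
the node. Leaves fix fewer than $\ell+k$ variables, so there are
$N\le\lambda_k^{\ell+k}=O(\varepsilon^{-\log\lambda_k})$ of them. The tree has
depth at most $\ell$ and hence at most $(\ell+1)N$ nodes. The expected time is
thus $O((\ell+1)N(m+n))=O(\varepsilon^{-\delta}(m+n))$. Finally,
$\lambda_3<1.84$ and $\log1.84<0.88$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In both algorithms the exponent comes from the logarithm of a branching number,
and we have chosen the rules for brevity. How far can the exponent for
Sample-2-SAT be lowered with more elaborate rules?

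Cardinal, Nummenpalo and Welzl also asked for a deterministic 3-SAT algorithm
whose dependence on $\varepsilon$ is $\varepsilon^{-\delta}$ with $\delta<1$. Our
argument does not give one, because it uses randomness to find a solution inside
the pools.

\end{document}
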